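\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the hypergraph connectivity of skeleta of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, by climbing along edges, of the theorem of Hathcock and Yu that the $k$-faces and $(k+1)$-faces of a $d$-polytope form a strongly $(d-k)$-vertex connected hypergraph.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By Balinski's theorem \cite{Bal}, the graph of a $d$-polytope cannot be disconnected by deleting $d-1$ or fewer vertices. Sallee \cite{Sal} studied the analogous question for incidence graphs of higher-dimensional faces. Athanasiadis \cite{Ath} obtained the sharp bound for the graph in which two $k$-faces are joined when they lie in a common $(k+1)$-face.

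This note concerns the hypergraph version. For a convex polytope $P$, the hypergraph $\mathcal{H}_k(P)$ has a node for each $k$-face of $P$, and each $(k+1)$-face gives a hyperedge consisting of the $k$-faces it contains. A hypergraph is {\bf strongly $\alpha$-vertex connected} if it stays connected whenever we delete at most $\alpha-1$ nodes and every hyperedge containing one of them. The following theorem is due to Maclagan and Yu \cite{MY} for rational polytopes and to Hathcock and Yu \cite{HY} in general.

\begin{theorem}
\label{thm:main}
If $P$ is a $d$-polytope and $0\le k\le d-1$, then $\mathcal{H}_k(P)$ is strongly $(d-k)$-vertex connected.
\end{theorem}

Simple polytopes show that the bound is best possible \cite{HY}.

The proof in \cite{MY} uses tropical geometry. The proof in \cite{HY} slices the polar polytope by a hyperplane that meets two prescribed faces and misses a deleted face and all vertices. It constructs this hyperplane by projection, separation and a genericity argument, and then determines the face poset of the slice. Recently Lee \cite{Lee} recovered Theorem~\ref{thm:main} from a homological result on balanced complexes. Lee's passage to lower skeleta combines Balinski's theorem with a lemma on deleting both nodes and hyperedges.

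The proof below needs no slicing hyperplane and no homology. It also does not assume Balinski's theorem, which comes out as the case $k=0$. It does borrow three ideas. Shedding one deleted face each time the dimension drops is the plan of \cite{MY,HY}. Applying induction to the vertex figures along an edge path, and counting the faces on each edge, is the method of \cite[Section 5]{Ath}, where finding a suitable path takes Balinski's theorem and a case analysis. Monotone paths come from the standard proof of Balinski's theorem \cite[Section 3.5]{Zie}. The observation added here is that if the vertices of one deleted face are placed lowest, then every increasing path from the top of a remaining face is suitable.

\section{Proof of the result}
\label{sec:proof}

Let $\mathcal{B}$ be a set of $k$-faces of a polytope $Q$. A face of $Q$, possibly the empty face, {\bf survives} if it is contained in no member of $\mathcal{B}$. Two surviving $k$-faces are {\bf connected} if they are joined by a sequence of surviving $k$-faces in which consecutive terms share a surviving $(k-1)$-face. This is an equivalence relation.

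As in \cite{HY}, we work with the polar $Q=P^\Delta$, whose face lattice is that of $P$ reversed \cite[Section 2.3]{Zie}. The nodes of $\mathcal{H}_k(P)$ become the $(d-k-1)$-faces of $Q$, and the hyperedges containing a node become the facets of the corresponding face. After renaming $d-k-1$ as $k$, Theorem~\ref{thm:main} reads as follows.

\begin{theorem}
\label{thm:dual}
Let $Q$ be a $d$-polytope, let $0\le k\le d-1$, and let $\mathcal{B}$ be a set of at most $k$ faces of $Q$ of dimension $k$. Then any two surviving $k$-faces are connected.
\end{theorem}

We first recall three textbook facts.

\begin{lemma}
\label{lem:facts}
Let $v$ be a vertex of a $d$-polytope $Q$, where $d\ge 2$.
\begin{enumerate}
\item[(a)] The faces of $Q$ containing $v$ form the face lattice of a $(d-1)$-polytope $Q/v$, the vertex figure, with all dimensions lowered by one.
\item[(b)] If a linear function on $Q$ is not maximized at $v$, then it increases along some edge leaving $v$.
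\item[(c)] For $1\le k\le d-1$, each edge of $Q$ lies in at least $k$ faces of dimension $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the polar of the facet of $Q^\Delta$ that corresponds to $v$. Part (b) holds because $Q$ lies in the cone with apex $v$ spanned by the edges at $v$ \cite[Lemma 3.6]{Zie}. For (c), choose a $(k+1)$-face containing the edge. In the affine hull of this face, the line spanned by the edge is an intersection of facet hyperplanes. Since the line has codimension $k$, there are at least $k$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
We induct on $k$. If $k=0$, then $\mathcal{B}$ is empty and any two vertices share the empty face, which survives.

Let $k\ge1$. Fix $R\in\mathcal{B}$, or put $R=\varnothing$ if $\mathcal{B}$ is empty. A vertex $v\notin R$ lies in at most $k-1$ members of $\mathcal{B}$, and these members alone determine which faces containing $v$ survive. So Lemma~\ref{lem:facts}(a) and the induction hypothesis for $Q/v$ give:
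\begin{equation}
\label{eq:local}
\text{any two surviving $k$-faces with a common vertex outside $R$ are connected.}\tag{$*$}
\end{equation}

Choose a linear function that gives the vertices of $Q$ distinct heights, with the vertices of $R$ below all the others. (If $R\neq\varnothing$, slightly perturb a function minimized exactly on $R$.) A face not contained in $R$ then has its highest vertex outside $R$. In particular, the highest vertex $t$ of $Q$ is outside $R$.

Let $F$ be a surviving $k$-face and let $v$ be its highest vertex, so that $v\notin R$. If $v\ne t$, then by Lemma~\ref{lem:facts}(b) some edge leads upward from $v$. By Lemma~\ref{lem:facts}(c), this edge lies in at least $k$ faces of dimension $k$. They all contain $v$, so at most $k-1$ of them are in $\mathcal{B}$, and one of them, $F'$, survives. By \eqref{eq:local}, $F$ is connected to $F'$, whose highest vertex is above $v$.

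Repeating this step connects every surviving $k$-face to one containing $t$. Any two surviving $k$-faces containing $t$ are connected by \eqref{eq:local}.
\end{proof}

\end{document}
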